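\documentclass[10pt,letterpaper,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bd}{\mathbf{d}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bW}{\langle W|}
\newcommand{\kV}{|V\rangle}
\newcommand{\WV}{\langle W|V\rangle}
\newcommand{\hP}{\mathcal{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\sR}{\mathsf{R}}
\newcommand{\sK}{\mathsf{K}}
\newcommand{\sM}{\mathsf{M}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\ta}{\mathtt{a}}
\newcommand{\tb}{\mathtt{b}}
\newcommand{\tc}{\mathtt{c}}
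\newcommand{\td}{\mathtt{d}}
\DeclareMathOperator{\inv}{inv}

\title[The fused vertex model on a strip]{A short derivation of the stationary
measure and phase diagram of the fused vertex model on a strip}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Z.~Yang's theorems on the fused vertex model on a strip:
the matrix product formula for the stationary measure, its expression through the
Askey--Wilson process, and the limit of the mean density on any down-right path.
Fusion is handled by one quadratic identity. The Askey--Wilson formula is checked
on a basis of factorized polynomials, and a single inequality gives the density in
all three phases. The proof covers a larger set of boundary parameters than the
original one, which turns out to lie inside the maximal current phase.
\end{abstract}

\maketitle

\section{Introduction and main results}

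\subsection{Preface}
The fused vertex model on a strip is a stochastic vertex model with two open
boundaries and at most $I$ arrows per edge. Yang \cite{Y23} defined it as a common
extension of the six-vertex model on a strip \cite{Y24} and of a Floquet dynamics
due to Vanicat \cite{V}. The main result of \cite{Y23} is a chain of three
theorems. They express the stationary measure as a matrix product in the sense of
\cite{DEHP}, convert this product into an expectation for the Askey--Wilson
process, and deduce the limiting mean density. We prove all three, with a simpler
argument at each stage.

The matrix product formula is obtained in \cite{Y23} by fusing the
Zamolodchikov--Faddeev and Ghoshal--Zamolodchikov relations, as was done in
\cite{V} for $I=2$. That proof uses the Yang--Baxter and reflection equations to
show that the fused operators preserve $q$-exchangeability, and it rewrites these
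operators in braided form. We need none of these steps. It is already noted in
\cite{Y23} that the matrix product is itself $q$-exchangeable, and we observe that
this fact alone reduces the problem to spin $\frac12$.

The Askey--Wilson formula is deduced in \cite{Y23} from the tridiagonal
representation of Uchiyama, Sasamoto and Wadati \cite{USW} and a theorem of Bryc
and Weso{\l}owski \cite[Theorem 1]{BW17}. The recent contour formula of
\cite{GMWYZ} starts from the same representation. Bryc and \'Swieca
\cite[Section 1.2]{BS} prove the one-time case without it, using connection
coefficients with the $q$-Hermite polynomials. We use none of these results.
Instead we exhibit products of linear factors $f_{n,t}$ which are martingales for
the process, and for which the vector $f_{n,t}(\be+t\bd)\kV$ in the matrix ansatz
does not depend on $t$. Up to scaling these polynomials form the classical basis of
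\cite{AW}, which was applied to Askey--Wilson moments in \cite{CSSW}. They lead to
a bidiagonal representation with the same diagonal entries as the
finite-dimensional ones of Mallick and Sandow \cite{MS}.

The density is found in \cite{Y23} by differentiating the Askey--Wilson measure in
its time parameter and computing sharp asymptotics phase by phase. We only locate
the support of the measure and apply Jensen's inequality. The idea that the support
governs the exponential growth of the generating function comes from the large
deviation argument for open ASEP in \cite[Section 3]{BW17}.

Our outside inputs are the definition of the Askey--Wilson process, the support of
its marginals, and the $q$-Chu--Vandermonde sum. They are stated in
Section~\ref{subsec:background}.

\subsection*{Outline of the introduction}
Sections \ref{subsec:strip} and \ref{subsec:fused} set up the model. The three
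theorems are stated in Sections \ref{subsec:MPA}, \ref{subsec:AW} and
\ref{subsec:density}.

\subsection{Vertex models on a strip}\label{subsec:strip}
Fix integers $I,N\geq1$. Each edge of the strip
$\{(x,y)\in\mathbb{Z}^2:0\leq y\leq x\leq y+N\}$ carries between $0$ and $I$
arrows, which point up or right. A \emph{down-right path} $\hP$ joins the left
boundary $x=y$ to the right boundary $x=y+N$ in $N$ unit steps, each down or right.
It has $N$ outgoing edges, which we list from its left end to its right end. The
$i$-th one has direction $p_i={\uparrow}$ if the $i$-th step is horizontal, and
$p_i={\rightarrow}$ otherwise. We write $\tau_i$ for the number of arrows on it.

Pushing the path across one vertex is called a \emph{local move}. A bulk vertex
replaces two consecutive outgoing edges $(\rightarrow,\uparrow)$ by
$(\uparrow,\rightarrow)$. A left boundary vertex replaces a first edge $\uparrow$
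by $\rightarrow$, and a right boundary vertex replaces a last edge $\rightarrow$ by
$\uparrow$. The occupations of the new edges are sampled from those of the old ones
by a Markov kernel, whose entries are the vertex weights. The local moves leading
from $\hP$ to $\hP+(1,1)$ make up one step of a Markov chain on $\{0,\dots,I\}^N$.
Its stationary measure is the object of study.

\subsection{The fused vertex weights}\label{subsec:fused}
The parameters of the model satisfy
\begin{equation}\label{eq:parameters}
0<q<1,\qquad 0<\kappa<q^{\frac{I-1}{2}},\qquad A,C>0,\qquad -1<B,D<0.
\end{equation}
Put $u_a=\kappa q^{a-\frac{I+1}{2}}\in(0,1)$ for $1\leq a\leq I$. For $0<u<1$
define the positive numbers
\[
\alpha(u)=\frac{1-u^2}{(1+Cu)(1+Du)},\quad \gamma(u)=-CD\,\alpha(u),\quad
\beta(u)=\frac{1-u^2}{(1+Au)(1+Bu)},\quad \delta(u)=-AB\,\beta(u).
\]
They will serve as probabilities. Throughout the paper we assume
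\eqref{eq:parameters} and
\begin{equation}\label{eq:stochastic}
\alpha(u_a),\ \beta(u_a),\ \gamma(u_a),\ \delta(u_a)<1
\qquad\text{for }1\leq a\leq I.
\end{equation}
We describe fusion as a sampling procedure, in the manner of \cite{CP,He}.

\begin{definition}[Elementary moves]\label{def:moves}
Consider a row of \emph{strands}, each with a positive \emph{label} and an
occupation in $\{0,1\}$. There are three elementary moves. In each of them the
occupations stay as they are with the remaining probability.
\begin{enumerate}
\item \emph{Crossing.} Two neighboring strands with labels $(x,y)$, where $x<1<y$,
change places, so that the labels read $(y,x)$. The occupations at these two
positions change from $10$ to $01$ with probability $\frac{y-x}{y-qx}$, and from
$01$ to $10$ with probability $q\,\frac{y-x}{y-qx}$.
\item \emph{Left reflection.} The label of the first strand changes from $1/u$ to
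$u\in\{u_1,\dots,u_I\}$. Its occupation changes from $0$ to $1$ with probability
$\alpha(u)$, and from $1$ to $0$ with probability $\gamma(u)$.
\item \emph{Right reflection.} The label of the last strand changes from
$u\in\{u_1,\dots,u_I\}$ to $1/u$. Its occupation changes from $1$ to $0$ with
probability $\beta(u)$, and from $0$ to $1$ with probability $\delta(u)$.
\end{enumerate}
\end{definition}

\begin{definition}[Fused vertex model]\label{def:fused}
To an edge with direction $p$ we attach a \emph{bundle} of $I$ strands, with labels
$(x^p_1,\dots,x^p_I)$ given by
\[
(x^{\rightarrow}_1,\dots,x^{\rightarrow}_I)=(u_1,\dots,u_I),\qquad
(x^{\uparrow}_1,\dots,x^{\uparrow}_I)=(1/u_I,\dots,1/u_1).
\]
In both cases $x^p_{a+1}=qx^p_a$. To \emph{split} an edge with $j$ arrows is to
fill its bundle with a random word $\zeta\in\{0,1\}^I$ of sum $j$, chosen with
probability proportional to $q^{\inv(\zeta)}$, where
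$\inv(\zeta)=\#\{a<b:\zeta_a>\zeta_b\}$. To \emph{merge} a bundle is to add up its
occupations.

A fused vertex splits its incoming edges independently, performs the moves below,
and merges the resulting bundles.
\begin{enumerate}
\item In the bulk, the strands of the right bundle are taken from left to right,
and each one crosses the whole left bundle.
\item At the left boundary, the strands are taken from left to right. Each one
crosses the strands already reflected and then undergoes a left reflection.
\item At the right boundary, the strands are taken from right to left. Each one
crosses the strands already reflected and then undergoes a right reflection.
\end{enumerate}
In all three cases the final labels are, in order, those of the bundles of the
outgoing edges.
\end{definition}

\begin{remark}\label{rmk:parameters}
These are the weights of \cite{Y23}; the notations are matched in
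Section~\ref{subsec:dictionary}. That paper uses boundary parameters
$\fa,\fb,\fc,\fd>0$ with $\fa-\fc>1/u_I$ and $\fb-\fd>1/u_I$. Its change of
variables \cite[Definition 3.8]{Y23} amounts to taking $C>D$ to be the roots of
$\fa z^2+z-\fc$, and $A>B$ to be those of $\fb z^2+z-\fd$. Both quadratics are
negative at $0$ and positive at $\pm1$, so
\[
-1<B,D<0<A,C<1.
\]
For $u\geq u_I$ we have $(1+Cu)(1+Du)-(1-u^2)=u\bigl((\fa-\fc)u-1\bigr)/\fa>0$.
Hence $\gamma(u_a)<\alpha(u_a)<1$, and likewise $\delta(u_a)<\beta(u_a)<1$. The
hypotheses of \cite{Y23} therefore imply \eqref{eq:parameters},
\eqref{eq:stochastic} and $AC<1$.

Since they force $A,C<1$, those hypotheses only reach the maximal current phase.
Ours reach all three phases: for any $A,C>0$, condition \eqref{eq:stochastic} holds
once $B$ and $D$ are close enough to $0$.
\end{remark}

\subsection{Matrix product form of the stationary measure}\label{subsec:MPA}
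Consider linear operators $\bd,\be$ on a complex vector space $H$, a vector
$\kV\in H$ and a linear functional $\bW\in H^*$, subject to
\begin{equation}\label{eq:algebra}
\bd\be-q\be\bd=1-q,\qquad
\bW(\be+CD\,\bd)=(C+D)\bW,\qquad
(\bd+AB\,\be)\kV=(A+B)\kV.
\end{equation}
Following \cite{V,Y23}, set $\sM_0(x)=x+\be$, $\sM_1(x)=x^{-1}+\bd$, and
\[
M_j^p=\sum_{\substack{\zeta\in\{0,1\}^I\\ \zeta_1+\dots+\zeta_I=j}}
\sM_{\zeta_1}(x_1^p)\cdots\sM_{\zeta_I}(x_I^p),\qquad
m_\hP(\tau)=\bW M^{p_1}_{\tau_1}\cdots M^{p_N}_{\tau_N}\kV,\qquad
Z_\hP=\sum_\tau m_\hP(\tau).
\]

\begin{theorem}[{cf.\ \cite[Theorem 1.24]{Y23}}]\label{thm:MPA}
On every down-right path $\hP$ the fused vertex model has exactly one stationary
probability measure $\mu_\hP$. For every solution of \eqref{eq:algebra} we have
$m_\hP=Z_\hP\,\mu_\hP$.
\end{theorem}

The proof is in Section~\ref{subsec:proofMPA}. The next theorem shows in particular
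that one may divide by $Z_\hP$.

\subsection{The Askey--Wilson formula}\label{subsec:AW}
When $AC<1$, let $(Y_t)_{t>0}$ be the Askey--Wilson process with parameters
$(A,B,C,D,q)$, and write $X_t=2\sqrt{t}\,Y_t$.

\begin{theorem}[{cf.\ \cite[Theorem 1.26]{Y23}}]\label{thm:AW}
Assume $AC<1$. Then \eqref{eq:algebra} has solutions with $\WV\neq0$, and
$Z_\hP\neq0$ for each of them. For every down-right path $\hP$ and all
$0<t_1\leq\dots\leq t_N$,
\begin{equation}\label{eq:AW}
\EE_{\mu_\hP}\left[\prod_{i=1}^Nt_i^{\tau_i}\right]
=\frac{\EE\left[\prod_{i=1}^N\prod_{a=1}^I
\bigl(X_{t_i}+x_a^{p_i}+t_i/x_a^{p_i}\bigr)\right]}
{\EE\left[\prod_{a=1}^I\bigl(X_1+u_a+1/u_a\bigr)^N\right]}.
\end{equation}
\end{theorem}

The proof is in Section~\ref{subsec:proofAW}.

\subsection{Limit of the mean density}\label{subsec:density}
When $AC<1$, let $\xi$ be the point of the interval $[C,1/A]$ closest to $1$. Thus
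\[
\xi=\begin{cases}
1,& A\leq1,\ C\leq1\quad\text{(maximal current phase)},\\
1/A,& A>1\quad\text{(high density phase)},\\
C,& C>1\quad\text{(low density phase)}.
\end{cases}
\]

\begin{theorem}[{cf.\ \cite[Theorem 1.27]{Y23}}]\label{thm:density}
Assume $AC<1$. For each $N$ let $\hP^N$ be a down-right path on the strip of width
$N$ with $\phi_N$ horizontal steps, and suppose that $\phi_N/N\to\lambda$. Then
\[
\lim_{N\to\infty}\EE_{\mu_{\hP^N}}\left[\frac1N\sum_{i=1}^N\tau_i\right]
=\lambda G(\kappa)+(1-\lambda)G(1/\kappa),
\qquad\text{where}\quad
G(x)=\sum_{a=1}^I\frac{x}{x+\xi q^{a-\frac{I+1}{2}}}.
\]
\end{theorem}

The proof is in Section~\ref{subsec:proofdensity}.

\begin{remark}
The further assumption $A,C\notin\{1,q^{-1},q^{-2},\dots\}$ of \cite{Y23} is not
needed, so the phase boundaries are included. Zig-zag paths have $\lambda=1/2$, and
this case is the result on the Floquet dynamics in \cite[Theorem 1.30]{Y23}. As in
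that paper, we make no claim about the density when $AC\geq1$.
\end{remark}

\subsection*{Outline of the paper}
Section~\ref{sec:2} deals with fusion and proves Theorem~\ref{thm:MPA}.
Section~\ref{sec:3} introduces the factorized polynomials and proves Theorems
\ref{thm:AW} and \ref{thm:density}.

\section{Fused vertex model and matrix ansatz}\label{sec:2}

\subsection{The fused weights in operator notation}\label{subsec:dictionary}
This subsection only confirms that Definition~\ref{def:fused} is the model of
\cite[Definitions 1.11 and 2.5]{Y23}. The proofs do not use it.

In \cite{Y23} each strand keeps its own tensor factor $\mathbb{C}^2$, numbered by
its initial position. Splitting and merging are the maps $\widehat\Pi$ and $\Pi$.
The matrix $\sR_{i,j}(z)$ conserves arrows. It leaves the occupations $(1,0)$ of
the strands $(i,j)$ unchanged with probability $\frac{1-z}{1-qz}$, and $(0,1)$ with
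probability $q\frac{1-z}{1-qz}$. As the strands change places, this is our crossing
with $z=x/y$ and with strand $i$ initially on the left. Substituting
$C+D=-1/\fa$, $CD=-\fc/\fa$, $A+B=-1/\fb$ and $AB=-\fd/\fb$ turns our two
reflections into the matrices $\sK(u)$ and $\overline\sK(1/u)$ of
\cite[Definition 2.2]{Y23}.

Write $a'=I+1-a$, and let an arrow over a product point toward increasing index.
The bulk, left and right weights of \cite{Y23} are obtained by placing
\[
\prod_{a}^{\longleftarrow}\prod_{b}^{\longrightarrow}\sR_{b,I+a}(u_bu_{a'}),\qquad
\prod_{a}^{\longleftarrow}\Bigl(\sK_a(u_{a'})
\prod_{b<a}^{\longleftarrow}\sR_{b,a}(u_{b'}u_{a'})\Bigr),\qquad
\prod_{a}^{\longrightarrow}\Bigl(\overline\sK_a(1/u_a)
\prod_{b>a}^{\longrightarrow}\sR_{a,b}(u_au_b)\Bigr)
\]
between splitting and merging, where $a,b\in\{1,\dots,I\}$. In the third product we
have used $\sR_{b,a}(1/z)^{-1}=\sR_{a,b}(z)$, which is the inversion of a
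$2\times2$ block. We have also dropped a final reversal of the tensor factors at
the boundaries, since merging does not see it. Read from right to left, the three
products list exactly the moves of Definition~\ref{def:fused}.

\subsection{Stationarity: Proof of Theorem \ref{thm:MPA}}\label{subsec:proofMPA}
Fix a solution of \eqref{eq:algebra}. To a row of labels
$\mathbf{x}=(x_1,\dots,x_n)$ we attach the complex measure
\[
\omega_{\mathbf{x}}(\zeta)=\bW\sM_{\zeta_1}(x_1)\cdots\sM_{\zeta_n}(x_n)\kV,
\qquad\zeta\in\{0,1\}^n.
\]
Markov kernels act on complex measures by linearity. The following lemma restates
the spin-$\frac12$ relations of \cite[Section 2.4]{V}, and we include its proof.

\begin{lemma}\label{lem:moves}
An elementary move that changes the labels from $\mathbf{x}$ to $\mathbf{x}'$ maps
$\omega_{\mathbf{x}}$ to $\omega_{\mathbf{x}'}$.
\end{lemma}

\begin{proof}
Consider a crossing. The patterns $00$ and $11$ keep their weights, as they should,
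because $\sM_i(x)$ commutes with $\sM_i(y)$. Put $J=\bd+(\be+x+y)/(xy)$. Expanding,
and using $\bd\be-q\be\bd=1-q$ in the first line, we get
\begin{gather}
\sM_1(x)\sM_0(y)-q\,\sM_0(x)\sM_1(y)=(y-qx)J,\label{eq:flux}\\
\sM_0(y)\sM_1(x)-\sM_0(x)\sM_1(y)=\sM_1(x)\sM_0(y)-\sM_1(y)\sM_0(x)=(y-x)J.
\label{eq:change}
\end{gather}
By \eqref{eq:flux}, the net weight that the crossing transfers from $10$ to $01$ is
obtained by putting $(y-x)J$ in place of the two factors. By \eqref{eq:change},
this is the transfer that turns $\omega_{\mathbf{x}}$ into $\omega_{\mathbf{x}'}$.

For the reflections, note that $\sM_1(u)-\sM_1(1/u)=\sM_0(1/u)-\sM_0(u)=u^{-1}-u$.
So the required net transfer is $u^{-1}-u$, from $0$ to $1$ on the left and from
$1$ to $0$ on the right. By \eqref{eq:algebra}, the actual transfers are
\begin{align*}
\bW\bigl(\alpha(u)\sM_0(1/u)-\gamma(u)\sM_1(1/u)\bigr)
&=\alpha(u)\,(u^{-1}+C+D+CDu)\bW=(u^{-1}-u)\bW,\\
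\bigl(\beta(u)\sM_1(u)-\delta(u)\sM_0(u)\bigr)\kV
&=\beta(u)\,(u^{-1}+A+B+ABu)\kV=(u^{-1}-u)\kV.\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:MPA}]
Let $\omega_\hP$ be the measure attached to the $NI$ labels of the bundles of
$\hP$. By definition, merging all the bundles maps $\omega_\hP$ to $m_\hP$. Taking
$y=qx$ in \eqref{eq:flux} gives
\[
\sM_1(x)\sM_0(qx)=q\,\sM_0(x)\sM_1(qx).
\]
Thus, when the sum of each bundle is fixed, $\omega_\hP$ is a constant times the
product of $q^{\inv}$ over the bundles. In other words, splitting all the edges
maps $m_\hP$ back to $\omega_\hP$.

Splitting an edge and merging it again has no effect. A local move from $\hP$ to
$\hP'$ can therefore be performed by splitting all the edges, applying the
elementary moves of the vertex, and merging all the bundles. By
Lemma~\ref{lem:moves} these three operations act as
\[
m_\hP\longmapsto\omega_\hP\longmapsto\omega_{\hP'}\longmapsto m_{\hP'}.
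\]
Since $m_{\hP+(1,1)}=m_\hP$, the measure $m_\hP$ is invariant for the chain.

It remains to prove uniqueness. Whatever its input, a crossing lets both strands
keep their own occupations with positive probability. By \eqref{eq:stochastic}, a
reflection returns $0$ with positive probability. As long as these events occur,
every arrow travels straight to the boundary and disappears, and no arrow is
created. So the empty configuration is accessible from every state, and the chain
has a single closed class. Its invariant complex measures are then the multiples of
one probability measure $\mu_\hP$. Comparing total masses gives
$m_\hP=Z_\hP\,\mu_\hP$.
\end{proof}

\section{Askey--Wilson formula and phase diagram}\label{sec:3}
In this section $AC<1$, so that $0<ABCD<1$.

\subsection{Background on the Askey--Wilson process}\label{subsec:background}
Write $(z_1,\dots,z_r)_n=\prod_{i=1}^r\prod_{j=0}^{n-1}(1-z_iq^j)$. Let
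$\ta,\tb,\tc,\td$ be nonzero complex numbers whose product $\sigma$ is real and
less than $1$. Up to normalization, the Askey--Wilson polynomials \cite{AW} are
\[
w_n(y)=\sum_{k=0}^n\frac{(q^{-n},\sigma q^{n-1})_k\,q^k}{(q)_k}\,
(\ta\tb q^k,\ta\tc q^k,\ta\td q^k)_{n-k}\,\varphi_k(y),\qquad
\varphi_k(y)=\prod_{j=0}^{k-1}(1-2\ta q^jy+\ta^2q^{2j}).
\]
The degree of $w_n$ is exactly $n$. The Askey--Wilson measure
$\nu(\ta,\tb,\tc,\td)$, when it exists, is the compactly supported probability
measure on $\mathbb{R}$ for which they are orthogonal. In particular
$\int w_n\,d\nu=0$ for $n\geq1$. We take two facts from \cite[Section 3]{BW10};
see also \cite[Section 1.4]{BW17}.
\begin{enumerate}
\item[(F1)] There is a Markov process $(Y_t)_{t>0}$, called the Askey--Wilson
process, such that $Y_t$ has law $\nu(A\sqrt t,B\sqrt t,C/\sqrt t,D/\sqrt t)$. For
$s<t$, the law of $Y_t$ given $Y_s=(z+z^{-1})/2$ is
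$\nu(A\sqrt t,B\sqrt t,z\sqrt{s/t},z^{-1}\sqrt{s/t})$.
\item[(F2)] The law of $Y_t$ consists of a positive density on $(-1,1)$ and of
atoms of positive mass at the points $\frac12\bigl(\chi q^j+(\chi q^j)^{-1}\bigr)$.
Here $\chi$ is one of its four parameters, $j\geq0$ is an integer, and
$|\chi q^j|>1$.
\end{enumerate}

We will use orthogonality through the classical formula
\begin{equation}\label{eq:moments}
\int\varphi_n\,d\nu=\frac{(\ta\tb,\ta\tc,\ta\td)_n}{(\sigma)_n}.
\end{equation}
To prove it, define a linear functional $L$ on polynomials by letting
$L(\varphi_n)$ be the right side. The $q$-Chu--Vandermonde sum \cite[(II.6)]{GR}
states that $\sum_{k=0}^n(q^{-n},z)_k\,q^k/(q,\sigma)_k=z^n(\sigma/z)_n/(\sigma)_n$.
With $z=\sigma q^{n-1}$ it gives
\[
L(w_n)=(\ta\tb,\ta\tc,\ta\td)_n\,z^n\,\frac{(q^{1-n})_n}{(\sigma)_n}=0
\qquad\text{for }n\geq1.
\]
Since $L(1)=1$, the functional $L$ agrees with $\nu$ on the basis $(w_n)$, and
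\eqref{eq:moments} follows.

\subsection{A basis of factorized polynomials}
For $t>0$ and $n\geq0$ define
\[
f_{n,t}(x)=\prod_{j=0}^{n-1}\frac{1-Aq^jx+A^2q^{2j}t}{1-ABq^jt},\qquad
c_n=\frac{(AC,AD)_n}{(ABCD)_n}.
\]
The denominators are positive, and for each $t$ the $f_{n,t}$ form a basis of the
polynomials. The next two lemmas show that they behave in the same way when
evaluated at $X_t$ and at $\be+t\bd$.

\begin{lemma}\label{lem:process}
For $0<s\leq t$ we have $\EE[f_{n,t}(X_t)]=c_n$ and
$\EE[f_{n,t}(X_t)\mid X_s]=f_{n,s}(X_s)$.
\end{lemma}

\begin{proof}
Both measures in (F1) have $\ta=A\sqrt t$ and $\tb=B\sqrt t$, so
$f_{n,t}(X_t)=\varphi_n(Y_t)/(\ta\tb)_n$. By \eqref{eq:moments}, its integral is
$(\ta\tc,\ta\td)_n/(\sigma)_n$. For the marginal law this is $c_n$. For the
transition law it is $(A\sqrt s\,z,A\sqrt s/z)_n/(ABs)_n$, which equals
$f_{n,s}(X_s)$ because $X_s=\sqrt s\,(z+z^{-1})$.
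\end{proof}

\begin{lemma}\label{lem:algebra}
For any solution of \eqref{eq:algebra}, the vector $v_n=f_{n,t}(\be+t\bd)\kV$ does
not depend on $t$, and $\bW v_n=c_n\WV$. A solution with $\WV=1$ exists.
\end{lemma}

\begin{proof}
For any operators $\bd,\be$ and any scalar $h$,
\begin{equation}\label{eq:intertwine}
(\bd-qh)(1-h\be)-(1-qh\be)(\bd-h)=h\,(1-q-\bd\be+q\be\bd).
\end{equation}
Given a solution, put $v_0=\kV$ and define $v_1,v_2,\dots$ by the first of the
equations
\begin{equation}\label{eq:bidiagonal}
(1-Aq^n\be)\,v_n=v_{n+1},\qquad(\bd-Aq^n)\,v_n=Bv_{n+1}.
\end{equation}
For $n=0$ the second equation is the relation for $\kV$ in \eqref{eq:algebra}. It
passes from $n$ to $n+1$ by applying \eqref{eq:intertwine} to $v_n$ with $h=Aq^n$.
Subtracting $Aq^nt$ times the second equation from the first, we find
\[
\bigl(1-Aq^n(\be+t\bd)+A^2q^{2n}t\bigr)v_n=(1-ABq^nt)\,v_{n+1}.
\]
Hence $v_n=f_{n,t}(\be+t\bd)\kV$ for every $t$. Equations \eqref{eq:bidiagonal}
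also give
\begin{equation}\label{eq:left}
Aq^n(\be+CD\,\bd-C-D)\,v_n=(1-ACq^n)(1-ADq^n)\,v_n-(1-ABCDq^n)\,v_{n+1}.
\end{equation}
The functional $\bW$ annihilates the left side, so $\bW v_n=c_n\WV$ by induction.

For existence, let $H$ have basis $v_0,v_1,\dots$ and define $\be,\bd$ by
\eqref{eq:bidiagonal}. Set $\kV=v_0$ and $\bW v_n=c_n$. With $h=Aq^n$, both
products on the left of \eqref{eq:intertwine} send $v_n$ to $Bv_{n+2}$, so
$\bd\be-q\be\bd=1-q$. The relation for $\kV$ follows from \eqref{eq:bidiagonal}
with $n=0$, and the relation for $\bW$ follows from \eqref{eq:left}.
\end{proof}

\subsection{The generating function: Proof of Theorem \ref{thm:AW}}
\label{subsec:proofAW}
\begin{proof}
By Lemma~\ref{lem:algebra} there are solutions with $\WV\neq0$. Take any of them
and scale it so that $\WV=1$. We claim that for all polynomials $g_1,\dots,g_N$ and
all $0<t_1\leq\dots\leq t_N$,
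\begin{equation}\label{eq:transfer}
\bW g_1(\be+t_1\bd)\cdots g_N(\be+t_N\bd)\kV
=\EE\bigl[g_1(X_{t_1})\cdots g_N(X_{t_N})\bigr].
\end{equation}
By linearity we may assume $g_N=f_{n,t_N}$. If $N=1$, both sides equal $c_n$. If
$N>1$, put $s=t_{N-1}$. On the left, Lemma~\ref{lem:algebra} lets us replace the
last factor by $f_{n,s}(\be+s\bd)$. On the right, Lemma~\ref{lem:process} and the
Markov property let us replace it by $f_{n,s}(X_s)$. The result is
\eqref{eq:transfer} for the $N-1$ polynomials $g_1,\dots,g_{N-2},g_{N-1}f_{n,s}$,
so the claim follows by induction.

Since $\sM_0(x)+t\sM_1(x)=\be+t\bd+x+t/x$, the definition of $M_j^p$ gives
\[
\sum_{j=0}^It^jM_j^p=\prod_{a=1}^I\bigl(\be+t\bd+x_a^p+t/x_a^p\bigr).
\]
By \eqref{eq:transfer}, the sum $\sum_\tau m_\hP(\tau)\prod_it_i^{\tau_i}$ is
therefore the numerator of \eqref{eq:AW}. Setting all $t_i=1$ shows that $Z_\hP$ is
the denominator. It is positive, because $u_a+1/u_a>2$, and $X_1\geq-2$ by (F2) and
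\eqref{eq:parameters}. Theorem~\ref{thm:MPA} now gives \eqref{eq:AW}.
\end{proof}

\subsection{The three phases: Proof of Theorem \ref{thm:density}}
\label{subsec:proofdensity}
\begin{proof}
Let $S_N=\sum_i\tau_i$ under $\mu_{\hP^N}$, and let $x_1,\dots,x_{NI}$ be the
labels of the bundles of $\hP^N$. By \eqref{eq:AW},
\[
\EE\bigl[t^{S_N}\bigr]=\frac{Z_N(t)}{Z_N(1)},\qquad
Z_N(t)=\EE\left[\prod_{k=1}^{NI}\bigl(X_t+x_k+t/x_k\bigr)\right].
\]
Fix $t$ in the interval $(D^2,B^{-2})$, which contains $1$. We claim that almost
surely
\begin{equation}\label{eq:support}
-2\sqrt t\leq X_t\leq\xi+t/\xi.
\end{equation}
By (F2), the continuous part of the law of $X_t$ lies in $[-2\sqrt t,2\sqrt t]$,
and $B$ and $D$ produce no atoms. Each atom has the form $z+t/z$, with
$z=Cq^j>\sqrt t$ or $z=1/(Aq^j)<\sqrt t$. Since $C\leq\xi\leq1/A$, in both cases
$z$ lies between $\sqrt t$ and $\xi$. On $(0,\infty)$ the function $z+t/z$ has its
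minimum $2\sqrt t$ at $\sqrt t$ and increases away from that point. This proves
\eqref{eq:support}.

At $t=1$ the upper bound in \eqref{eq:support} belongs to the support. It is the
endpoint of the continuous part if $\xi=1$, and it is the atom with $j=0$
otherwise. So $\pi_\varepsilon=\PP(X_1>\xi+1/\xi-\varepsilon)$ is positive for
every $\varepsilon\in(0,1)$.

By \eqref{eq:support} all the factors in $Z_N(t)$ and $Z_N(1)$ are nonnegative.
Using also $\xi+1/\xi+x_k+1/x_k\geq1$, we obtain
\[
Z_N(t)\leq\prod_k\Bigl(\xi+\frac t\xi+x_k+\frac t{x_k}\Bigr),\qquad
Z_N(1)\geq\pi_\varepsilon(1-\varepsilon)^{NI}
\prod_k\Bigl(\xi+\frac1\xi+x_k+\frac1{x_k}\Bigr).
\]
Now $\xi+t/\xi+x+t/x=(\xi+x)(t+\xi x)/(\xi x)$. Together with Jensen's inequality,
this gives
\begin{equation}\label{eq:bound}
t^{\EE[S_N]}\leq\EE\bigl[t^{S_N}\bigr]\leq
\pi_\varepsilon^{-1}(1-\varepsilon)^{-NI}
\prod_{k=1}^{NI}\Bigl(1+\frac{t-1}{1+\xi x_k}\Bigr).
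\end{equation}
The path has $\phi_N$ outgoing edges $\uparrow$, with labels
$\kappa^{-1}q^{a-\frac{I+1}2}$, and $N-\phi_N$ outgoing edges $\rightarrow$, with
labels $\kappa q^{a-\frac{I+1}2}$. Hence
\[
\frac1N\sum_{k=1}^{NI}\frac1{1+\xi x_k}
=\frac{\phi_N}{N}\,G(\kappa)+\Bigl(1-\frac{\phi_N}{N}\Bigr)G(1/\kappa)
\longrightarrow\rho:=\lambda G(\kappa)+(1-\lambda)G(1/\kappa).
\]
Take logarithms in \eqref{eq:bound}, use $\log(1+y)\leq y$, and divide by $N$.
Letting $N\to\infty$ and then $\varepsilon\to0$, we get
\[
\limsup_{N\to\infty}\left(\frac{\EE[S_N]}{N}\,\log t\right)\leq(t-1)\rho.
\]
Finally divide by $\log t$. Letting $t\downarrow1$ gives
$\limsup_N\EE[S_N]/N\leq\rho$, and letting $t\uparrow1$ gives
$\liminf_N\EE[S_N]/N\geq\rho$.
\end{proof}

\end{document}
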